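\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{Assumption #1: }\itshape}{\par\medskip}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}
\title{Age-dependent branching trees conditioned on their size:\\ Ewens--Pitman and beta-splitting limits of the marked genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Bellman--Harris population with neutral mutations at birth, conditioned on having $n$ individuals alive at a fixed time. We prove an invariance principle for its marked genealogy as $n\to\infty$. The limit depends on the life history through two numbers: the exponent $\beta\in[-1,1)$ of the lifetime density at age zero, and an index $\kappa$ describing the tail of the litter size. For $\beta>-1$, the descendants of each early ancestor are shared among her children according to the Ewens--Pitman formula with parameters $\kappa(1+\beta)$ and $(1-\kappa)(1+\beta)$, and the rescaled lifetimes are gamma distributed. For binary reproduction the limiting shape is Aldous' beta-splitting tree with the same $\beta$. For $\beta=-1$ the litter size plays no role, and the limit is the continuous-time critical beta-splitting tree with Poissonian mutations. The proofs rest on a local limit theorem for the population size at a fixed time, derived from the blow-up profile of a nonlinear Volterra equation.
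\end{abstract}

\section{Introduction}

In a Bellman--Harris tree, individuals have i.i.d.\ lifetimes, and each of them is replaced at her death by an independent litter of newborns. It is the basic model for dividing cells, and for species whose propensity to split depends on their age. We let each newborn carry a neutral mutation with some probability, and we study the genealogy and the mutational history of the population alive at time $\tau$, given that its size $n$ is large.

This question is well understood for splitting trees, in which death depends on age but fertility does not. Popovic \cite{Pop} obtained the limiting genealogy of the critical birth--death process. Delaporte \cite{Del}, whose paper is our starting point, treated general lifetimes and mutations at birth. Both use the fact that the genealogy is a coalescent point process. This structure forces the shape of the tree to be that of a Yule tree, whatever the lifetime distribution and whatever $n$ and $\tau$ \cite{LS}. The Yule shape is the case $\beta=0$ of Aldous' beta-splitting family \cite{Ald96}, while real phylogenies are closer to $\beta=-1$ \cite{Ald01,BF,Lam}. The family is defined by a splitting rule, and it is a long-standing question which population dynamics lead to it, and what $\beta$ measures.

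Age-dependent reproduction is one of the main candidates. The support for it comes from the simulation studies \cite{Jon,Hag,Soe}, and from a discrete growth rule with a power-law dependence on age \cite{KS}. In the forward model of \cite{SV}, the beta distribution is part of the definition. The limit theorems that we know of for branching genealogies concern other regimes, such as long time horizons \cite{HJR} or large critical forests \cite{SS}. They do not give the shape of an age-dependent tree of given age and size, which is the object of this paper.

\paragraph*{Genealogy of the conditioned population.}
We fix the life history and $\tau$, condition on $n$ extant individuals, and sample $k$ of them. The coalescence times are no longer independent, so we follow the sample forward from the founder. For each ancestor we record her lifetime, her number of extant descendants, her mark, and the way the sample is shared among her children. These quantities are governed by the coefficients of the generating function of the population size, which solves a nonlinear Volterra equation and is not explicit.

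\paragraph*{Convergence results.}
Suppose that the lifetime density behaves like $x^\beta$ at small ages $x$, up to a slowly varying factor. For $-1<\beta<1$, the genealogy converges to a cascade of Ewens--Pitman partitions (Theorem \ref{th1}). In the binary case its shape is beta-splitting, so \emph{Aldous' parameter is the exponent of the splitting hazard at age zero}. For $\beta=-1$, the limit is the continuous-time critical beta-splitting tree of \cite{AP,AJ}, for every admissible litter distribution (Theorem \ref{th2}). The branch lengths of that tree then count generations, or equivalently mutations at birth. We also find the number of births on a whole lineage (Theorem \ref{th3}) and the probability of the conditioning event (Theorem \ref{th4}).

The main step is to determine how the generating function blows up. For power kernels, growth rates of solutions of such equations were derived by asymptotic methods in \cite{RO}, and blow-up times are studied in \cite{GGP}. We need more: estimates uniform in a parameter, general nonlinearities, and a second-order term when $\beta=-1$. We pass to the inverse function, a classical device for Volterra equations (see e.g.\ \cite{Myd}), and observe that its derivative solves an equation which is a contraction in logarithmic scale, with ratio $|\beta|$. Coefficients are then extracted in the manner of \cite{FO}. For exponential lifetimes the equation is an ordinary differential equation, and Theorems \ref{th1} and \ref{th4} are then close to known results on increasing trees \cite{BFS,BDMS}.

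\paragraph*{Outline.}
Section \ref{sec2} introduces the limiting objects. Section \ref{sec3} contains the assumptions, the results and some examples, and Section \ref{sec4} the proofs. Elementary consequences of the assumptions are checked in the appendix.

\section{Preliminaries}\label{sec2}

\subsection{Topology and notation}

We write $[k]=\{1,\dots,k\}$ and $(x)_j=x(x+1)\cdots(x+j-1)$, and $\mathrm B$ is the beta function. Partitions of $\N$ converge when their restrictions to each $[k]$ do. Countable families carry the product topology, and processes in continuous time the Skorokhod topology. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

A positive $C^1$ function $g$ is said to have \emph{index} $\nu$ if $xg'(x)/g(x)\to\nu$ as $x\downarrow0$. Then $g(xs)/g(x)\to s^\nu$ locally uniformly in $s>0$. Moreover, for every $\eta>0$ this ratio lies between $s^{\nu-\eta}$ and $s^{\nu+\eta}$ once $x$ and $xs$ are small enough. We use these Potter bounds and Karamata's theorem \cite[Ch.~1]{BGT} freely.

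\subsection{Ewens--Pitman and beta-splitting fragmentations}

The Ewens--Pitman law $\mathrm{EP}(\alpha,\theta)$ gives to a partition of $[k]$ with block sizes $k_1,\dots,k_r$ the probability
\begin{equation}\label{EP}
\frac{\prod_{j=1}^{r-1}(\theta+j\alpha)}{(\theta+1)_{k-1}}\prod_{i=1}^r(1-\alpha)_{k_i-1},
\end{equation}
see \cite[Ch.~3]{Pit}. These weights sum to one identically in $(\alpha,\theta)$. The \emph{$(\alpha,\theta)$-cascade} is the chain $(\Pi(g))_{g\ge0}$ of partitions of $\N$ which starts from a single block, and in which each block is split at each step by an independent $\mathrm{EP}(\alpha,\theta)$ partition. We write $X(g,i)$ for the asymptotic frequency of the block of $\Pi(g)$ containing $i$.

The blocks that appear in the restriction to $[k]$ form a tree with $k$ labelled leaves, called the \emph{shape}. These shapes are Gibbs fragmentation trees in the sense of \cite{MPW}. When $(\alpha,\theta)=(-\gamma,2\gamma)$, blocks are cut in two with $\mathrm{Beta}(\gamma,\gamma)$ proportions. This is the definition of the beta-splitting shape with parameter $\gamma-1$ \cite{Ald96}.

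The \emph{critical beta-splitting process} on $[k]$ is the continuous-time chain $(\Pi^{\rm c}(s))_{s\ge0}$, started from a single block, in which a block splits into a given unordered pair of sub-blocks of sizes $k_1,k_2$ at rate $\mathrm B(k_1,k_2)$. A block of size $j$ thus splits at total rate $H_{j-1}=\sum_{i<j}1/i$. This is the tree $\mathrm{CTCS}(k)$ of \cite{AP,AJ}, whose shape is beta-splitting with parameter $-1$.

\section{A limit theorem for Bellman--Harris trees with mutations at birth}\label{sec3}

\subsection{Definitions and notation}

\subsubsection{The population}

The population starts from one newborn, in generation $0$. Lifetimes have density $f$ and distribution function $F$. The litter size has generating function $\ph(w)=\sum_j\pi_jw^j$, with radius of convergence $\rho$. The number of individuals alive at time $t$ is $Z_t$.

\begin{hyp}{A}
The density $f$ is positive and $C^1$ on $(0,\infty)$, and has index $\beta\in[-1,1)$.
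\end{hyp}

\begin{hyp}{B}
The function $\ph$ is not affine, $\gcd\{j-1:\pi_j>0\}=1$, $\rho\in(1,\infty]$ and $\ph(\rho-)=\infty$. The function $h=\ph'/\ph''$ satisfies $h'(w)\to-\kappa$ as $w\uparrow\rho$, for some real $\kappa$ with $\kappa(1+\beta)<1$.
\end{hyp}

No criticality is assumed. We set
\[
\gamma=1+\beta,\qquad \alpha=\kappa\gamma,\qquad \theta=\gamma-\alpha,\qquad \eps(x)=\frac{xf(x)}{F(x)},\qquad \eps_n=\eps(1/n).
\]
By Karamata's theorem $\eps(x)\to\gamma$ as $x\downarrow0$, and therefore $\eps$ has index $0$.

\subsubsection{Asymptotic for the mutations}

In the population conditioned to have size $n$, each newborn other than the founder is a mutant with probability $\mu_n$, independently of everything else.

\begin{hyp}{C}
The ratio $\mu_n/\eps_n$ converges to some $\mu\in[0,\infty)$.
\end{hyp}

For $\beta>-1$ this says that $\mu_n\to\gamma\mu$. For $\beta=-1$ it is a rare mutation regime.

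\subsubsection{Marked genealogical process}

Fix $\tau>0$ and condition on $Z_\tau=n$. Draw an i.i.d.\ uniform sequence of individuals alive at $\tau$. For a sample of fixed size, drawing without replacement gives the same limits.

Let $\Pi_n(g)$ be the partition of $\N$ in which two labels share a block when they have the same ancestor in generation $g$. An individual of generation at most $g$ counts as her own ancestor. Let $nX_n(g,i)$ be the number of extant descendants of the generation-$g$ ancestor of label $i$, and let $L_n(g,i)$ be her lifetime.

Given $k$ and a nonempty $B\subset[k]$, let $M_n(g,B)$ be the number of mutants in generations $1,\dots,g$ whose descendants among the first $k$ labels are exactly $B$.

\subsection{Main results}

Assumptions A, B and C are in force throughout.

\begin{theorem}\label{th1}
Let $\beta>-1$. There is a deterministic sequence $x_n\asymp1/n$ such that, for every $k$,
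\[
(\Pi_n,\,X_n,\,L_n/x_n,\,M_n)\Longrightarrow(\Pi,\,X,\,L,\,M),
\]
where $\Pi$ is the $(\alpha,\theta)$-cascade and $X$ gives its frequencies. Given $\Pi$, every block of every generation receives an independent $\mathrm{Gamma}(\gamma,1)$ variable, and $L$ is this variable divided by the frequency of the block. Independently, every block of every generation $g\ge1$ is marked with probability $\gamma\mu$, and $M$ counts these marks.
\end{theorem}

\begin{theorem}\label{th2}
Let $\beta=-1$. For every $k$,
\[
\big(\Pi_n(\lfloor s/\eps_n\rfloor)|_{[k]},\ M_n(\lfloor s/\eps_n\rfloor,\cdot)\big)_{s\ge0}\Longrightarrow\big(\Pi^{\rm c}(s),M^{\rm c}(s,\cdot)\big)_{s\ge0},
\]
where $M^{\rm c}(\cdot,B)$ jumps by one at rate $\mu$ while $B$ is a block of $\Pi^{\rm c}$.
\end{theorem}

In both limits, $[k]$ is broken into singletons in finite time. Hence the shape of the sample genealogy converges, jointly with the numbers of mutations carried by exactly $2,\dots,k$ sampled individuals. The next result concerns the whole length of a lineage. We write $\psi=\Gamma'/\Gamma$.

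\begin{theorem}\label{th3}
The generation $D_n$ of a sampled individual satisfies $D_n/d_n\to1$ in probability, where
\[
d_n=\frac{\log n}{\psi(1+\theta)-\psi(1-\alpha)}\quad\text{if }\beta>-1,\qquad
d_n=\frac6{\pi^2}\int_1^n\frac{dx}{x\,\eps(1/x)}\quad\text{if }\beta=-1.
\]
If $\mu_nd_n\to\infty$, the number of mutations she carries is equivalent in probability to $\mu_nd_n$.
\end{theorem}

\begin{theorem}\label{th4}
There are $R>1$ and a slowly varying sequence $(l_n)$ such that $\P(Z_\tau=n)\sim l_n\,n^{-1-\alpha}R^{-n}$.
\end{theorem}

\begin{remark}
Unlike in \cite{Del}, the life history is not rescaled with $n$. By Theorem \ref{th4}, our results therefore describe populations that are large for their age. This distinction has no effect on the shape of a splitting tree, but it matters here. We make no claim when $\beta\ge1$, when $\alpha\ge1$, or for heavy-tailed litters.
\end{remark}

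\paragraph*{Example 1: Binary reproduction.}
Let $\ph(w)=1-p+pw^2$ with $p\in(0,1]$. Then $\kappa=-1$ and $(\alpha,\theta)=(-\gamma,2\gamma)$. For every $\beta\in[-1,1)$, the shape of a sample converges to the beta-splitting shape with parameter $\beta$. The limit does not depend on $p$, on $\tau$, or on $f$ away from $0$. Weibull and gamma lifetimes with shape parameter $\gamma<2$ give $\beta=\gamma-1$. The limit is the Yule shape exactly when $\beta=0$.

\paragraph*{Example 2: Larger litters.}
A litter size with maximum $d$ gives $\kappa=-1/(d-1)$. A Poisson litter gives $\kappa=0$, so that descendants are shared among siblings according to Ewens' sampling formula with parameter $\gamma$. A negative binomial litter with shape $r$ gives $\kappa=1/(r+1)$. Thus every Ewens--Pitman cascade with $\alpha<1$, $\theta>0$ and $0<\alpha+\theta<2$ occurs as a limit.

\paragraph*{Example 3: The critical exponent.}
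Let the logarithm of the lifetime be a standard Cauchy variable, so that $f(x)=1/(\pi x(1+\log^2x))$. Then $\beta=-1$ and $\eps_n\sim1/\log n$. Theorem \ref{th3} gives $D_n\sim3\pi^{-2}\log^2n$. This is, constant included, the depth of a leaf in Aldous' critical tree with $n$ leaves \cite{Ald96}.

\section{Proofs of statements}\label{sec4}

Section \ref{sec41} states the coefficient estimates on which the theorems rest. Section \ref{sec42} deduces the theorems from them, and Section \ref{sec43} proves them.

\subsection{Preliminary results}\label{sec41}

We may assume that $\ph'(1)\ge1$. Indeed, if $\ph'(1)<1$, then $\ph$ has a fixed point $w_0\in(1,\rho)$. The generating function $\ph(w_0\,\cdot)/w_0$ is supercritical and satisfies Assumption B with the same $\kappa$. The law of the corresponding tree up to time $\tau$ has density $w_0^{Z_\tau-1}$ with respect to the original law, so the conditioned laws agree.

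\subsubsection{The generating function}

Put $p_n(t)=\P(Z_t=n)$. For complex $\la$ with $|e^\la|<\rho$, let $u(\cdot,\la)$ be the maximal continuous solution, with values in $\{|w|<\rho\}$, of
\begin{equation}\label{volt}
u(t,\la)=e^\la(1-F(t))+\int_0^tf(t-s)\,\ph(u(s,\la))\,ds .
\end{equation}
For real $\la\in(0,\log\rho)$, let $[0,T(\la))$ be its interval of existence. The following facts are proved in the appendix.

\begin{proposition}\label{basic}
Let $\la\in(0,\log\rho)$.
\begin{enumerate}[\upshape(i)]
\item If $t<T(\la)$ and $\operatorname{Re}\la'\le\la$, then $u(t,\la')=\sum_np_n(t)e^{n\la'}$.
\item The derivative $a=\partial_tu$ is positive and jointly continuous on $\{0<t<T(\la)\}$, and
\begin{equation}\label{eqa}
a(t)=(\ph(e^\la)-e^\la)f(t)+\int_0^tf(t-s)\,\ph'(u(s))\,a(s)\,ds .
\end{equation}
\item $T(\la)<\infty$, and $u(t,\la)\uparrow\rho$ as $t\uparrow T(\la)$. Moreover $\sup\{T(\la)-t:u(t,\la)\ge w\}\to0$ as $w\uparrow\rho$, uniformly in $\la$.
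\item $T$ is a decreasing bijection from $(0,\log\rho)$ onto $(0,\infty)$, and is bi-Lipschitz on every compact interval $J$. With $t_0=\frac12\min_JT$, we have $\partial_\la u\asymp a$ for $\la\in J$ and $t_0\le t<T(\la)$.
\item For $q\ge1$, as $w\uparrow\rho$,
\[
\ph^{(q)}(w)\,h(w)^{q-1}/\ph'(w)\longrightarrow e_q:=\prod_{1\le j\le q-2}(1+j\kappa).
\]
\end{enumerate}
\end{proposition}

We write $\la_t=T^{-1}(t)$, and
\[
x(t,\delta)=T(\la_t-\delta)-t,\qquad x_n(t)=x(t,1/n).
\]
By (iv), $x(t,\delta)\asymp\delta$. The sequence in Theorem \ref{th1} is $x_n=x_n(\tau)$. \emph{From now on, all limits and constants are uniform for $t$ in compact subsets of $(0,\infty)$, or for $\la$ in compact subsets of $(0,\log\rho)$.}

\subsubsection{The profile and the coefficient estimates}

For small $x>0$, define $U(x)<\rho$ by
\[
\ph'(U(x))=\frac{c_*}{F(x)},\qquad c_*=\frac{\Gamma(1-\alpha+\gamma)}{\Gamma(1+\gamma)\Gamma(1-\alpha)} .
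\]
Note that $c_*\gamma\,\mathrm B(\gamma,1-\alpha)=1$ if $\gamma>0$, and $c_*=1$ if $\gamma=0$. Set
\[
A=-U',\qquad P=\ph'(U)A,\qquad \ell(x)=xA(x)=h(U(x))\,\eps(x).
\]
The last equality follows by differentiating the definition of $U$. Since $x\frac d{dx}\log h(U(x))=-h'(U(x))\eps(x)\to\alpha$, the functions $h(U)$ and $\ell$ have index $\alpha$. Hence $A$ has index $\alpha-1<0$, and $P$ has index $\alpha-1-\gamma$. Moreover,
\begin{equation}\label{W}
\frac{U(x\zeta)-U(x)}{\ell(x)}\longrightarrow W(\zeta):=-\int_1^\zeta y^{\alpha-1}\,dy\qquad(x\downarrow0),
\end{equation}
locally uniformly in $\zeta>0$. In upper bounds, $\ell$ is extended by a constant to larger arguments.

\begin{proposition}\label{key}
As $n\to\infty$, the following hold.
\begin{enumerate}[\upshape(i)]
\item $T(\la_t-\zeta/n)-t=(\zeta+o(1))\,x_n(t)$, locally uniformly in $\zeta\in\R$.
\item $p_n(t)\,e^{n\la_t}\sim\ell(x_n(t))/(n\,\Gamma(1-\alpha))$.
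\item Let $k_1,\dots,k_r\ge1$ have sum $k\ge2$, let $q\in\{r,r+1\}$, and put $\nu=k+\gamma-\alpha(r+1-q)$. The coefficient $g_n(t)$ of $e^{n\la}$ in $G=\ph^{(q)}(u)\prod_i\partial_\la^{k_i}u$ satisfies
\[
g_n(t)\,e^{n\la_t}=\Big(\frac{e_q\prod_i(1-\alpha)_{k_i-1}}{\Gamma(\nu)}+o(1)\Big)\,n^{k-1}\,\big(\ph'(U)\,h(U)^{1-q}\,\ell^r\big)(x_n(t)).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of main results}\label{sec42}

Theorem \ref{th4} follows from parts (i) and (ii) of Proposition \ref{key}. For the other theorems, we first study a single reproduction event.

\subsubsection{The first litter}

Let $\P^{m,t}$ be the law of the tree given $Z_t=m\ge2$, with an i.i.d.\ uniform sample taken at time $t$. Let $L$ be the lifetime of the founder. Let $mY$ be the number of extant descendants of that child of the founder from whom label $1$ descends.

\begin{lemma}\label{step}
Under $\P^{m,t}$, as $m\to\infty$, the following hold.
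\begin{enumerate}[\upshape(a)]
\item $\P^{m,t}(L>m^{-1/2})\le e^{-c\sqrt m}$ for large $m$.
\item Condition on $L=s$, and consider the partition of $[k]$ induced by the founder's children. The following is uniform in $s\le m^{-1/2}$. If $\gamma>0$, its law tends to $\mathrm{EP}(\alpha,\theta)$. If $\gamma=0$, it equals a given partition with two blocks of sizes $k_1,k_2$ with probability $\eps_m(\mathrm B(k_1,k_2)+o(1))$, and it has three or more blocks with probability $O(\eps_m^2)$.
\item If $\gamma>0$, then $L/x_m(t)\Rightarrow\mathrm{Gamma}(\gamma,1)$.
\item The measures $Q_m(dy)=\eps_m^{-1}(1-y)\,\P^{m,t}(Y\in dy)$ converge weakly on $[0,1]$ to $c_*y^{-\alpha}(1-y)^\gamma\,dy$. The integrals $\int y^{-\delta}Q_m(dy)$ stay bounded for each $\delta\in(0,1-\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_m(t)$ and $\tilde N_m(t)$ be the coefficients of $e^{m\la}$ in $\ph(u(t,\la))$ and $\ph'(u(t,\la))$. Differentiate both functions twice in $\la$ and apply Proposition \ref{key}(iii), recalling that $\ell=h(U)\eps$. This gives, for a constant $K>0$,
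\begin{equation}\label{N}
mN_m(t)e^{m\la_t}\sim K\,\big(\ph'(U)\ell\big)(x_m(t)),\qquad m\tilde N_m(t)e^{m\la_t}\le C\ph'(U(1/m))\,\eps_m .
\end{equation}
The density of $L$ at $s\in(0,t)$ is $f(s)N_m(t-s)/p_m(t)$.

(a) Put $\delta=m^{-1/2}$ and $\la=\la_{t-\delta/2}\ge\la_t+c\delta$. For $s\ge\delta$, monotonicity in time gives $N_m(t-s)\le e^{-m\la}\ph(u(t-\delta,\la))$. We also have $\la\le\la_{t-\delta}-c\delta$, and the coefficients $N_j(t-\delta)e^{j\la_{t-\delta}}$ grow at most polynomially in $j$ by \eqref{N}. Thus $\ph(u(t-\delta,\la))\le m^C$. Since $p_m(t)\ge m^{-C}e^{-m\la_t}$, the claim follows.

(b) Put $t'=t-s$, and fix a partition with block sizes $k_1,\dots,k_r$. Let $Z^{(j)}$ be the number of extant descendants of the $j$-th child. The number of $k$-tuples that induce the partition is $\sum\prod_i(Z^{(j_i)})^{k_i}$, the sum being over distinct children $j_1,\dots,j_r$. Multiplying by $e^{\la\sum_jZ^{(j)}}$ and taking expectations gives $\ph^{(r)}(u)\prod_i\partial_\la^{k_i}u$, evaluated at $(t',\la)$.

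By Proposition \ref{key}(iii) with $q=r$, the probability of the partition is therefore proportional to
\[
\eps_m^{r-1}\Big(e_r\prod_i(1-\alpha)_{k_i-1}+o(1)\Big),
\]
with a factor that does not depend on the partition. If $\gamma>0$, we have $\gamma^{r-1}e_r=\prod_{j=1}^{r-1}(\theta+j\alpha)$, which yields \eqref{EP}. If $\gamma=0$, then $\alpha=0$ and $\eps_m\to0$. The weights sum to $(k-1)!+o(1)$, and the claim follows.

(c) Let $s=x_m(t)y$ with $y>0$ fixed. Proposition \ref{key}(i) gives $m(\la_{t-s}-\la_t)\to y$ and $x_m(t-s)\sim x_m(t)$. By \eqref{N}, $N_m(t-s)/N_m(t)\to e^{-y}$, and this ratio is at most $Ce^{-cy}$ for all $s\le m^{-1/2}$. Also $f(s)/f(x_m(t))\to y^\beta$. We conclude by (a), the Potter bounds and dominated convergence.

(d) The moment $\E^{m,t}Y^{k-1}$ is the probability that $[k]$ is not split. If $\gamma>0$, it tends to $(1-\alpha)_{k-1}/(1-\alpha+\gamma)_{k-1}$, so $Y\Rightarrow\mathrm{Beta}(1-\alpha,\gamma)$. If $\gamma=0$, it equals $1-\eps_m(H_{k-1}+o(1))$, so $\int y^jQ_m(dy)\to1/(j+1)$. This proves the weak convergence in both cases.

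For $1\le i\le m/2$ and $s\le m^{-1/2}$, Proposition \ref{key}(ii) and \eqref{N} give
\[
\P^{m,t}(mY=i\mid L=s)=\frac{i\,p_i(t')\,\tilde N_{m-i}(t')}{mN_m(t')}\le\frac{C\eps_m\,\ell(1/i)}{m\,\ell(1/m)}\le\frac{C\eps_m}m\Big(\frac im\Big)^{-\alpha'}
\]
for any fixed $\alpha'>\alpha$. Together with (a) and $Y\ge1/m$, this bounds the negative moments.
\end{proof}

\subsubsection{Proof of Theorems \ref{th1} and \ref{th2}}

Fix $k$ and reveal the ancestors of the first $k$ labels, one generation at a time. Each ancestor in the current generation has a \emph{state} $(m,t)$: she has $m$ extant descendants and was born at time $\tau-t$. Given the past, the subtrees of these ancestors, with the labels they contain, are independent with laws $\P^{m,t}$.

Fix $S>0$ and $\eta\in(0,1)$. Call a generation \emph{good} if all its states satisfy $m\ge\eta n$ and $t\ge\tau/2$. In good generations $\eps_m/\eps_n\to1$ uniformly, and $\E^{m,t}\log(1/Y)\le C\eps_m$ by Lemma \ref{step}(d).

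Stop at the first generation that is not good, or at $\lfloor S/\eps_n\rfloor$ if this comes earlier. Along each lineage, the mean of $\log(n/m)$ at this generation is at most $CS$ for large $n$, with $C$ independent of $\eta$. By Lemma \ref{step}(a), with probability tending to one the elapsed time is at most $S\eps_n^{-1}(\eta n)^{-1/2}$, which tends to $0$. Markov's inequality gives
\begin{equation}\label{good}
\limsup_n\P\big(\text{some generation }g\le S/\eps_n\text{ is not good}\,\big|\,Z_\tau=n\big)\le\frac{CkS}{\log(1/\eta)} .
\end{equation}

Let $\gamma>0$. By \eqref{good}, Lemma \ref{step}(a)--(c) and induction on the generation, the partitions made by the successive ancestors and the variables $L/x_m(t)$ converge jointly to independent $\mathrm{EP}(\alpha,\theta)$ partitions and $\mathrm{Gamma}(\gamma,1)$ variables. This holds for every $k$.

The proportion of $[k]$ lying in the block of $i$ differs from $X_n(g,i)$ by $O(k^{-1/2})$ in $L^2$, uniformly in $n$. Hence $X_n$ converges jointly to $X$. Finally, if $m\ge\eta n$ and $\tau-t=O(1/n)$, Proposition \ref{key}(i) gives $x_m(t)\sim x_n(\tau)\,n/m$. Another induction on the generation then gives the limit of $L_n/x_n$. The marks are independent of the tree, so Theorem \ref{th1} is proved.

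Let $\gamma=0$, and let $\mathcal Q$ be the generator of $(\Pi^{\rm c},M^{\rm c})$, whose rates are bounded. In a good generation, splits have the probabilities given by Lemma \ref{step}(a),(b). Each block is marked with probability $\eps_n(\mu+o(1))$, and two events occur together with probability $O(\eps_n^2)$. The conditional law of the next value of $(\Pi_n|_{[k]},M_n)$ is thus within $o(\eps_n)$, in total variation, of the kernel $I+\eps_n\mathcal Q$.

We can therefore couple our process with the Markov chain having this kernel, so that they agree up to generation $S/\eps_n$, except on the event in \eqref{good} and on an event of probability $o(1)$. That chain, sped up by $1/\eps_n$, converges to the process with generator $\mathcal Q$. Letting $\eta\to0$ proves Theorem \ref{th2}. \qed

\subsubsection{Proof of Theorem \ref{th3}}

Put $V(m)=\int_1^m dx/(x\,\eps(1/x))$ and
\[
\mathfrak m=c_*\int_0^1\log(1/y)\,y^{-\alpha}(1-y)^{\gamma-1}\,dy .
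\]
This constant equals $(\psi(1+\theta)-\psi(1-\alpha))/\gamma$ if $\gamma>0$, and $\pi^2/6$ if $\gamma=0$. Thus $d_n\sim V(n)/\mathfrak m$.

The ratio $\eps_m(V(m)-V(my))/(1-y)$ tends to $\log(1/y)/(1-y)$, uniformly for $y$ bounded away from $0$. On $[1/m,1)$ it is at most $C_\delta y^{-\delta}$ for every $\delta>0$. Lemma \ref{step}(d) therefore gives
\begin{equation}\label{drift}
\E^{m,t}[V(m)-V(mY)]\to\mathfrak m,\qquad \E^{m,t}[(V(m)-V(mY))^2]\le C/\eps_m .
\end{equation}

Let $(m_g,t_g)$ be the states along the lineage of label $1$. Fix a large $K$, and let $g_*$ be the first $g$ such that $m_g\le K$ or $t_g<\tau/2$. Before $g_*$, the means in \eqref{drift} are within $\eta_K$ of $\mathfrak m$, where $\eta_K\to0$ as $K\to\infty$. Optional stopping gives $\E g_*\le CV(n)$. The martingale part of $V(n)-V(m_{g_*})$ has variance at most $CV(n)\max_{m\le n}\eps_m^{-1}$, which is $o(V(n)^2)$ by Karamata's theorem. Hence, on $\{m_{g_*}\le K\}$,
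\[
|\mathfrak m g_*-V(n)|\le\eta_Kg_*+o_\P(V(n)).
\]

It remains to control the elapsed time and the end of the lineage. By Lemma \ref{step}(a),(d), for large $m$,
\[
\E^{m,t}L\le2m^{-1/2},\qquad \E^{m,t}\big[(mY)^{-1/4}-m^{-1/4}\big]\ge c\,\eps_mm^{-1/4}\ge m^{-3/8}.
\]
The total increase of $m_g^{-1/4}$ is at most $1$, so $\E(\tau-t_{g_*})\le2K^{-1/8}$. Thus, outside an event of probability $O(K^{-1/8})$, we have $t_{g_*}\ge\tau/2$ and $m_{g_*}\le K$.

In that case $D_n-g_*$ is tight. Indeed, since $f>0$, each $p_m$ is either identically zero or bounded below on $[\tau/2,\tau]$, and the unconditioned tree has finitely many births before $\tau$. Letting $K\to\infty$ proves the first claim. Given $D_n$, the number of mutations is binomial with parameters $D_n$ and $\mu_n$, which proves the second. \qed

\subsection{Proof of the coefficient estimates}\label{sec43}

\subsubsection{The blow-up profile}

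\begin{proposition}\label{profile}
As $x\downarrow0$, we have $u(T(\la)-x,\la)=U((1+o(1))x)$ and $a(T(\la)-x,\la)\sim A(x)$.
\end{proposition}

\begin{proof}
Let $\la$ range over a compact interval $J$. Choose $x_0$ so that on $(0,x_0]$ the functions $xf'/f$ and $xP'/P$ are within $\eta_0$ of their limits, where $\eta_0$ is small in terms of $\alpha$ and $\beta$.

Let $t(\sigma)$ be the time at which $u(\cdot,\la)$ reaches $U(\sigma)$. By Proposition \ref{basic}(iii), we can fix $\sigma_1\le x_0$ such that $t(\sigma_1)\ge t_0$ and $T(\la)-t(\sigma_1)\le x_0$ on $J$. For $\sigma\le\sigma_1$, set
\[
y(\sigma)=-t'(\sigma)=A(\sigma)/a(t(\sigma)).
\]
Since $T(\la)-t(\sigma)=\int_0^\sigma y$, it suffices to prove that $y(\sigma)\to1$ as $\sigma\downarrow0$.

In \eqref{eqa} at time $t(\sigma)$, the source term and the integral over $[0,t(\sigma_1)]$ add up to a bounded quantity $r(\sigma)\ge0$. To see this, split the integral at $t_0/2$ and use the continuity of $a$. In the rest of the integral, write the time variable as $t(\sigma(1+s))$. Since $\sigma f(\sigma)P(\sigma)=c_*\eps(\sigma)A(\sigma)$, we obtain
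\begin{equation}\label{hod}
\frac1{y(\sigma)}=\frac{r(\sigma)}{A(\sigma)}+c_*\eps(\sigma)\int_0^{\sigma_1/\sigma-1}\frac{f(\sigma y_\sigma(s))}{f(\sigma)}\,\frac{P(\sigma(1+s))}{P(\sigma)}\,ds,
\end{equation}
where $y_\sigma(s)=\int_0^sy(\sigma(1+s'))\,ds'$. All arguments of $f$ here are at most $x_0$. Since $A$ has negative index, $r/A=o(\eps)$.

Put $\Delta=|\log y|$ and fix a small $\delta>0$. Call $\sigma$ a \emph{record} if
\[
\Delta(\sigma')\le\Delta(\sigma)+\delta\log(\sigma'/\sigma)\qquad\text{for all }\sigma'\in[\sigma,\sigma_1].
\]
We claim that there is $\sigma_2=\sigma_2(\delta)>0$ such that
\begin{equation}\label{claim}
\Delta(\sigma)\le C\delta\quad\text{at every record }\sigma\le\sigma_2,
\end{equation}
with $C$ independent of $\delta$.

Let us first see why this is enough. Given $\sigma$, let $\sigma_*$ maximize $\Delta(\sigma')-\delta\log\sigma'$ over $[\sigma,\sigma_1]$. Then $\sigma_*$ is a record, and
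\[
0\le\Delta(\sigma)\le\Delta(\sigma_*)+\delta\log(\sigma/\sigma_*).
\]
By compactness, $\Delta$ is bounded on $[\sigma_2,\sigma_1]$, uniformly on $J$. For small $\sigma$ the display thus forces $\sigma_*\le\sigma_2$, and then $\Delta(\sigma)\le C\delta$. As $\delta$ is arbitrary, $y\to1$.

\medskip
\emph{Proof of \eqref{claim} when $\beta>-1$.} Let $\beta'=|\beta|+\eta_0<1$. At a record, $|\log(y_\sigma(s)/s)|\le\Delta(\sigma)+\delta\log(1+s)$, and so
\[
\Big|\log\frac{f(\sigma y_\sigma(s))}{f(\sigma s)}\Big|\le\beta'\Delta(\sigma)+\delta\log(1+s).
\]
Since $\beta>-1$ and $\alpha<1$, dominated convergence gives
\[
c_*\eps(\sigma)\int_0^{\sigma_1/\sigma-1}\frac{f(\sigma s)}{f(\sigma)}\,\frac{P(\sigma(1+s))}{P(\sigma)}\,(1+s)^{\pm\delta}\,ds\longrightarrow c_*\gamma\,\mathrm B(\gamma,1-\alpha\mp\delta)=1+O(\delta).
\]
Taking logarithms in \eqref{hod}, we find $\Delta(\sigma)\le\beta'\Delta(\sigma)+O(\delta)+o(1)$. This gives \eqref{claim}.

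\medskip
\emph{Proof of \eqref{claim} when $\beta=-1$.} Now $c_*=1$, $P$ has index $-1$, and $\tilde f=f\mathbf 1_{(0,x_0]}$ is nonincreasing. Let $\chi_\pm(s)=\int_0^s(1+s')^{\pm\delta}\,ds'$, and define functions $w_\pm$ on $[0,\infty)$ by
\[
w_\pm(\chi_\pm(s))=(1+s)^{\mp\delta}\,\frac{P(\sigma(1+s))}{P(\sigma)}\,\mathbf 1_{s\le\sigma_1/\sigma-1}.
\]
They are nonincreasing, so
\[
\Phi_\pm(z)=\frac1{F(\sigma)}\int_0^\infty\sigma\tilde f(\sigma v)\,w_\pm(v/z)\,dv
\]
is nondecreasing in $z>0$.

Let $\sigma$ be a record and $z=y(\sigma)$. If $z\ge1$ then $y_\sigma\le z\chi_+$, and if $z\le1$ then $y_\sigma\ge z\chi_-$. Insert these bounds into \eqref{hod}, multiply by $z$ and substitute $v=z\chi_\pm(s)$. This gives
\begin{equation}\label{Phi}
\Phi_+(z)\le1\quad\text{if }z\ge1,\qquad \Phi_-(z)\ge1-o(\eps(\sigma))\quad\text{if }z\le1 .
\end{equation}

As $\sigma\downarrow0$, $w_\pm(v)\to1/(1+(1\pm\delta)v)$. Moreover $|w_\pm(v)-1|\le Cv$ and $w_\pm(v)\le Cv^{-1/2}$. For \emph{fixed} $z$, dominated convergence therefore gives
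\begin{align*}
\frac{\Phi_\pm(z)-1}{\eps(\sigma)}&=\int_0^\infty\frac{\tilde f(\sigma v)}{f(\sigma)}\big(w_\pm(v/z)-\mathbf 1_{v<1}\big)\,dv\\
&\longrightarrow\int_0^\infty\Big(\frac1{1+(1\pm\delta)v/z}-\mathbf 1_{v<1}\Big)\frac{dv}v=\log\frac z{1\pm\delta}.
\end{align*}
Apply this with $z=1\pm2\delta$. By monotonicity of $\Phi_\pm$, \eqref{Phi} forces $1-2\delta\le y(\sigma)\le1+2\delta$ at all small records.
\end{proof}

\subsubsection{From the time variable to the parameter}

\begin{lemma}\label{scal}
As $\delta\downarrow0$, we have $T(\la_t-\delta\zeta)-t=(\zeta+o(1))\,x(t,\delta)$, locally uniformly in $\zeta\in\R$. For $\zeta>0$ and $k\ge1$,
\begin{equation}\label{der}
\frac{\delta^k\,\partial_\la^ku(t,\la_t-\delta\zeta)}{\ell(x(t,\delta))}\longrightarrow(1-\alpha)_{k-1}\,\zeta^{\alpha-k}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_j\to0$ and $t_j$ in a compact set. Since $T$ is bi-Lipschitz, along a subsequence $(t_j-T(\la_{t_j}+\delta_j\zeta))/\delta_j$ converges locally uniformly to an increasing bi-Lipschitz function $\Theta(\zeta)$ with $\Theta(0)=0$. We must show that $\Theta$ is linear.

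By Proposition \ref{profile} and \eqref{W}, whenever $s>\Theta(\zeta)$,
\[
\frac{u(t_j-\delta_js,\ \la_{t_j}+\delta_j\zeta)-U(\delta_j)}{\ell(\delta_j)}\longrightarrow W(s-\Theta(\zeta)).
\]
All derivatives of $u$ in $\la$ are nonnegative. So the limit has nonnegative third differences in $\zeta$, for any three positive steps. As $s\to\infty$, $s^{1-\alpha}(W(s-\Theta(\zeta))-W(s))\to\Theta(\zeta)$, and hence $\Theta$ has nonnegative third differences on all of $\R$. For each $v>0$, the function $\Theta(\cdot+v)-\Theta$ is then convex and bounded on $\R$, so it is constant. Thus $\Theta$ is linear, which proves the first claim.

It follows that $u(t,\la_t-\delta\zeta)=U((\zeta+o(1))x)$ with $x=x(t,\delta)$, so that $(u(t,\la_t-\delta\zeta)-U(x))/\ell(x)\to W(\zeta)$. These functions of $\zeta$ and all their derivatives are convex or concave. We may therefore differentiate the limit repeatedly, which gives \eqref{der}.
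\end{proof}

\subsubsection{Estimates away from the real axis}

Fix a small $\omega_0>0$. For $\omega\in(0,3\pi/2]$, write $d=\min(\omega,\omega_0)$. The next lemma shows that an imaginary part $\omega$ delays the blow-up by a time of order $d$.

\begin{lemma}\label{delay}
There is $\eta>0$ such that, for $T(\la)-d\le t<T(\la-\eta d)$, the solution $u(t,\la+i\omega)$ exists and satisfies $|u(t,\la+i\omega)|\le u(t,\la-\eta d)$.
\end{lemma}

\begin{proof}
Write $T=T(\la)$, $u_0=u(\cdot,\la)$, $u_\eta=u(\cdot,\la-\eta d)$ and $\tilde u=u(\cdot,\la+i\omega)$. We have $|\tilde u|\le u_0$ on $[0,T)$. We first show that
\begin{equation}\label{gap}
u_0(s)-|\tilde u(s)|\ge c_1\ell(d)\qquad\text{for }s\in[T-2d,T-d].
\end{equation}
The left side equals $\min_{\vartheta\in\R}\sum_np_n(s)e^{n\la}(1-\cos(n\omega-\vartheta))$. By \eqref{der} with $k=1$ and the continuity theorem for Laplace transforms, as $\omega\downarrow0$ the measures
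\[
\frac1{\ell(x(s,\omega))}\sum_nn\omega\,p_n(s)\,e^{n\la_s}\,\delta_{n\omega}
\]
converge vaguely to $y^{-\alpha}dy/\Gamma(1-\alpha)$. Also $\la\ge\la_s-Cd$. Keeping only the terms with $1\le n\omega\le2$ proves \eqref{gap} for $\omega\le\omega_0$, if $\omega_0$ is small enough.

For $\omega\ge\omega_0$, note that $Z_s$ takes with positive probability the value $1$ and every value $j$ with $\pi_j>0$. By the gcd condition, the left side of \eqref{gap} is positive. By compactness it is bounded below. This proves \eqref{gap}.

Take $\eta$ so small that $T(\la-\eta d)\le T+d$. For $t$ as in the statement, and as long as $\tilde u$ exists, \eqref{volt} gives
\begin{equation}\label{comp}
|\tilde u(t)|-u_\eta(t)\le C\eta d+\int_0^tf(t-s)\big(\ph(|\tilde u(s)|)-\ph(u_\eta(s))\big)\,ds .
\end{equation}
We estimate the integral on two ranges, using $\partial_\la u\le Ca$ and Proposition \ref{profile}.

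\emph{The range $[T-2d,T-d]$.} Here $u_0-u_\eta\le C\eta\,\ell(d)\le c_1\ell(d)/2$ for small $\eta$. After decreasing $c_1$, we also have $u_0-c_1\ell(d)\ge U(3d)$. Hence, by \eqref{gap},
\[
\ph(|\tilde u|)-\ph(u_\eta)\le-c\,\ph'(U(d))\,\ell(d)=-c\,d\,P(d).
\]
The variable $t-s$ covers an interval of length $d$ inside $[0,3d]$, whose $f$-mass is at least $c\,d\,f(d)$. This range contributes at most $-c_2d^2f(d)P(d)$, with $c_2$ independent of $\eta$.

\emph{The range $[0,T-2d]$.} By convexity in $\la$,
\[
\ph(|\tilde u|)-\ph(u_\eta)\le\ph(u_0)-\ph(u_\eta)\le\eta d\,\ph'(u_0)\,\partial_\la u(s,\la).
\]
With $x=T-s$, this is at most $C\eta d\,P(x)$ for small $x$, and at most $C\eta d$ otherwise. Moreover $f(t-s)\le Cf(x)$. Since $fP$ has index $\alpha-2<-1$, this range contributes at most $C\eta\,d^2f(d)P(d)$. The term $C\eta d$ in \eqref{comp} obeys the same bound.

For small $\eta$ these contributions have a negative sum. Thus \eqref{comp} holds with only the integral over $[T-d,t]$ on the right. Since $\ph$ is increasing and locally Lipschitz on $[0,\rho)$, Gronwall's lemma gives $|\tilde u|\le u_\eta$. In particular, $\tilde u$ exists as long as $u_\eta$ does.
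\end{proof}

\begin{lemma}\label{tail}
There is $\eta'>0$ such that, for $0<\omega\le\pi$, $\la_t-d\le\la\le\la_t$ and $k\ge1$,
\[
|u(t,\la+i\omega)|\le u(t,\la_t-\eta'd),\qquad |\partial_\la^ku(t,\la+i\omega)|\le C_k\,\ell(d)\,d^{-k}.
\]
\end{lemma}

\begin{proof}
Consider the rectangle of points $\la'+i\omega'$ with $\la_t-2d<\la'<\la_t+\eta'd$ and $|\omega'-\omega|<d/2$. For small $\eta'$, the function $u(t,\cdot)$ is defined and analytic there, and bounded in modulus by $u(t,\la_t-\eta'd)$. This is clear when $\la'\le\la_t-\eta'd$. Otherwise it follows from Lemma \ref{delay}, since then $T(\la')-d/2\le t$ and $\la'-\eta d/2\le\la_t-\eta'd$.

By Proposition \ref{profile} and \eqref{W}, the real part of $(u(t,\cdot)-U(d))/\ell(d)$ is thus bounded above on the rectangle. This function is also bounded at the point $\la_t-d+i\omega$, because
\[
|u(t,\la_t-d+i\omega)-u(t,\la_t-d)|\le\omega\,\partial_\la u(t,\la_t-d)\le C\ell(d).
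\]
Rescale the rectangle by $d$. On a fixed domain, the analytic functions with real part bounded above by a constant and with bounded value at one point are locally uniformly bounded (Borel--Carath\'eodory). Cauchy's estimates finish the proof.
\end{proof}

\subsubsection{Proof of Proposition \ref{key}}

Part (i) is contained in Lemma \ref{scal}. For (iii), put $\Psi=\ph'(U)h(U)^{1-q}\ell^r$, which has index $k-\nu$, and $K=e_q\prod_i(1-\alpha)_{k_i-1}$. Note that $\nu>1$. By Proposition \ref{basic}(v) and Lemma \ref{scal}, for $\zeta>0$,
\[
G_n(\zeta):=\frac{G(t,\la_t-\zeta/n)}{n^k\,\Psi(x_n(t))}\longrightarrow K\zeta^{-\nu}.
\]
Each $G_n$ is the Laplace transform of a positive measure. By Vitali's theorem, the convergence extends to $\operatorname{Re}\zeta>0$.

Lemma \ref{tail} and the inequality $|\ph^{(q)}(u)|\le\ph^{(q)}(|u|)$ give $|G(t,\la_t-1/n\pm i\omega)|\le C\Psi(d)d^{-k}$ for $1/n\le\omega\le\pi$. Fix $\nu'\in(1,\nu)$. By the Potter bounds,
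\[
|G_n(1-iv)|\le C(1+|v|)^{-\nu'}\qquad\text{for }|v|\le\pi n .
\]
Fourier inversion and dominated convergence now yield
\[
\frac{g_n(t)\,e^{n\la_t-1}}{n^{k-1}\Psi(x_n(t))}=\frac1{2\pi}\int_{-\pi n}^{\pi n}G_n(1-iv)\,e^{-iv}\,dv\longrightarrow\frac K{2\pi}\int_\R\frac{e^{-iv}\,dv}{(1-iv)^\nu}=\frac{Ke^{-1}}{\Gamma(\nu)} .
\]
This is (iii). The same argument with $G=\partial_\la^2u$, $\Psi=\ell$, $k=2$, $\nu=2-\alpha$ and $K=1-\alpha$ gives (ii). \qed

\section{Appendix: consequences of Assumptions A and B}

We prove Proposition \ref{basic}, writing $z=e^\la$. We use the local theory of Volterra equations with a locally integrable kernel \cite[Ch.~12--13]{GLS}. For $|z|<\rho$, equation \eqref{volt} has a unique maximal continuous solution. If its interval of existence is bounded, the solution leaves every compact subset of $\{|w|<\rho\}$. Its domain is open in $(t,z)$, and it is continuous there and analytic in $z$. We also use Gronwall's lemma in the following form: a bounded function $D$ with $D\le C\,f*D^+$ is nonpositive.

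\medskip
(i) For $|z|\le1$, the function $\E z^{Z_t}$ solves \eqref{volt} by the branching property. If $z>1$ and $|z'|\le z$, Gronwall's lemma shows that the solution for $z'$ is bounded in modulus by the solution for $z$. For $t<T(\la)$, the solution is therefore analytic in a neighbourhood of $\{|z'|\le z\}$, and equals its Taylor series there.

\medskip
(ii) Extend $u$ by the constant $z$ to negative times, so that $u=z+(\ph(z)-z)F+f*(\ph(u)-\ph(z))$. The backward difference quotients of $u$ solve linear equations whose sources tend to $(\ph(z)-z)f$ in $L^1$, and whose coefficients tend to $\ph'(u)$ locally uniformly. They therefore converge in $L^1_{\rm loc}$ to the solution $a$ of \eqref{eqa}.

This solution is given by a Neumann series whose terms are jointly continuous for $t>0$. They are positive because $\ph(z)>z$. Where $\ph'(u)\le K$, the $j$-th term is at most
\[
CK^jf^{*(j+1)}(t)\le CK^j(j+1)\Big(\sup_{[t/(j+1),\,t]}f\Big)\,e^{vt}\Big(\int_0^\infty e^{-vs}f(s)\,ds\Big)^j
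\]
for every $v>0$. Here we used that one of the $j+1$ summands is at least $t/(j+1)$. The supremum grows at most polynomially in $j$. Taking $v$ large shows that the series converges locally uniformly.

\medskip
(iii) By (ii), $u$ increases in $t$. If $T<\infty$, its limit is $\rho$ by maximality. If $T=\infty$, its limit is also $\rho$, since $\ph$ has no fixed point in $(1,\rho)$.

Now $u(t+\delta)\ge F(\delta)\ph(u(t))$ whenever $t+\delta<T$. Suppose that $u(t)\ge w$. If $\rho<\infty$, this forces $F(T-t)\le\rho/\ph(w)$, which tends to $0$ as $w\uparrow\rho$. If $\rho=\infty$, then $\ph(w)\ge cw^2$, and $F(\delta)\ge\delta^2$ for small $\delta$. For large $w$, the solution thus goes from $w$ to $2w$ within time $Cw^{-1/2}$. Summing over successive doublings gives $T-t\le Cw^{-1/2}$.

\medskip
(iv) The function $T$ is lower semicontinuous because the domain is open, and upper semicontinuous by (iii). It tends to $\infty$ as $\la\downarrow0$, since $u\equiv1$ for $\la=0$. It tends to $0$ as $\la\uparrow\log\rho$, by (iii).

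The derivative $b=\partial_\la u$ solves $b=z(1-F)+f*(\ph'(u)b)$. On $[t_0,T(\la))$, both $a$ and $b$ therefore solve an equation
\[
v(t)=v_0(t)+\int_{t_0}^tf(t-s)\,\ph'(u(s))\,v(s)\,ds .
\]
In both cases $v_0$ lies between two positive constants, uniformly on $J$. The lower bound comes from the source term, and the upper bound from splitting the integral over $[0,t_0]$ at $t_0/2$. The kernel is positive, so $a\asymp b$.

For $w$ close to $\rho$, the time at which $u(\cdot,\la)$ reaches $w$ thus has derivative $-b/a\in[-C,-c]$ in $\la$. Letting $w\uparrow\rho$ shows that $T$ is decreasing and bi-Lipschitz on $J$.

\medskip
(v) If $\rho=\infty$, then $h(w)/w\to-\kappa$. If $\rho<\infty$, then $h(\rho-)=0$ because $\int^\rho dw/h=\infty$, and so $h(w)/(\rho-w)\to\kappa$. In both cases, for small $|x|$, the point $w+xh(w)$ tends to $\rho$ from below, and $h(w+xh(w))/h(w)\to1-\kappa x$ uniformly. Hence
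\[
\frac{\ph'(w+xh(w))}{\ph'(w)}\longrightarrow\exp\int_0^x\frac{dv}{1-\kappa v}.
\]
The left side and all its derivatives are convex in $x$, so the derivatives converge too. The derivative of order $q-1$ of the limit at $x=0$ is $e_q$. \qed

\end{document}
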